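\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Algebraic attracting sets]{Algebraic attracting sets of endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth subvarieties of $\PP^k$ which are attracting sets of a holomorphic or rational self-map of $\PP^k$. In every dimension and codimension, they are exactly those which are isomorphic to a projective space, whatever the embedding. For curves in $\PP^2$, this recovers the theorem of Bonifant, Dabija and Milnor that a smooth cubic is never an attracting set.

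We also prove that a normal irreducible attracting set is rationally connected and has Picard number one, and that every image of a projective space, however singular, is an attracting set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are complex. Let $f$ be a rational self-map of $\PP^k$. A nonempty compact set $A\subseteq\PP^k$ is an \textit{attracting set} of $f$ if it has an open neighbourhood $U$, containing no indeterminacy point of $f$, such that
$$f(U)\Subset U\qquad\text{and}\qquad A=\bigcap_{n\ge0}f^n(U).$$
It is an \textit{attractor} if moreover $f|_A$ has a dense orbit. The simplest examples of positive dimension are linear subspaces. There are also non-algebraic examples (cf.~\cite{JW}), and we refer to \cite{FW,Dinh,Taf18} for the general theory.

We study the problem of deciding which subvarieties of $\PP^k$ are attracting sets. For smooth curves in $\PP^2$ the answer is known. Lines and conics occur (cf.~\cite{FW,FS}). Curves of higher degree do not, and the essential case is the theorem of Bonifant, Dabija and Milnor on curves of genus one (cf.~\cite{BDM}). In higher dimension there are many more candidates. Indeed, by Fakhruddin \cite{Fak}, every polarized endomorphism of a projective variety extends to the ambient space of a suitable embedding. So all abelian varieties, all projective toric varieties and all their products are invariant subvarieties of endomorphisms of projective spaces.

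Our main result solves the problem for smooth subvarieties, and gives necessary conditions and a sufficient condition for singular ones.

\begin{thm}\label{main}
Let $Y\subseteq\PP^k$ be an irreducible closed subvariety of dimension $p\ge1$.
\begin{enumerate}
\item[\textup{(1)}] Suppose $Y$ is smooth. Then $Y$ is an attracting set of some rational self-map of $\PP^k$ if and only if $Y\cong\PP^p$. In this case, $Y$ is even an attractor of an endomorphism of $\PP^k$ of degree at least two.
\item[\textup{(2)}] Suppose $Y$ is normal and is an attracting set of a rational self-map of $\PP^k$. Then $Y$ is rationally connected and its Picard number is one.
\item[\textup{(3)}] Suppose $Y$ is the image of a morphism $\PP^p\to\PP^k$. Then $Y$ is an attracting set of an endomorphism of $\PP^k$ of degree at least two.
\end{enumerate}
\end{thm}

The proof also covers disconnected attracting sets.

\begin{coro}\label{cor}
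A nonempty compact complex submanifold of $\PP^k$, with components of arbitrary dimensions, is an attracting set of an endomorphism if and only if each of its components is isomorphic to a projective space. In particular, for $k\ge2$, the only smooth attracting hypersurfaces are hyperplanes and plane conics.
\end{coro}

For instance, a smooth quadric surface in $\PP^3$ is never an attracting set, although $\{x_0x_3=x_1x_2\}$ is invariant under every coordinate power map. By Theorem \ref{main} (2), the same holds for Kummer varieties of dimension at least two and for normal cones over abelian varieties, in any embedding.

We are not aware of an earlier classification for any $k\ge3$. Compared with the case of curves in \cite{BDM}, the new difficulty is to exclude rationally connected varieties. These carry no holomorphic forms, and the dynamics on them need not be expanding. Note also that we assume no hyperbolicity and no rate of attraction.

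Two results from projective geometry are closely related. Van de Ven \cite{VdV} proved that a submanifold of $\PP^k$ whose normal sequence splits is linear. Lazarsfeld \cite[Theorem 4.1]{Laz} proved that a smooth image of $\PP^p$ of positive dimension is isomorphic to $\PP^p$; in view of (3), our part (1) generalizes this. We take from \cite{Laz} the strategy of transporting the ampleness of the tangent bundle of projective space to curves in $Y$. In our situation there is no holomorphic map onto $Y$ along which to transport it. Instead, a Schwarz lemma shows that the image of $df^n$ is almost tangent to $Y$. An $L^2$ estimate on the $n$-th preimage of a curve then shows that this is enough, because the powers of the degree of $f$ in the estimate cancel exactly.

Section \ref{section2} collects the results we quote and proves the Schwarz lemma. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{section3}.

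\section{Preliminaries}\label{section2}

\subsection{Notation and terminology}

Let $V=\CC^{k+1}$ with its standard Hermitian norm, and let $\PP^k$ be the space of lines in $V$. Let $\omega=\frac{i}{2\pi}\partial\dbar\log|z|^2$ be the Fubini--Study form. Distances and norms of tangent vectors refer to this metric. For a homogeneous polynomial $h$ of degree $m$, we put $\|h\|([z])=|h(z)|/|z|^m$.

Each $a\in\End(V)$ induces a holomorphic vector field $v_a$ on $\PP^k$, whose value at $[z]$ is the derivative of $t\mapsto[z+t\,az]$ at $t=0$. The linear maps $a\mapsto v_a(y)$ are surjective onto $T_y\PP^k$, and have right inverses which are bounded uniformly in $y$.

For a subvariety $Y\subseteq\PP^k$, we write $Y_\reg$ for its smooth locus, $T_Y$ for the tangent bundle of $Y_\reg$, and $H$ for the hyperplane class. If $x\in Y_\reg$ and $w\in T_x\PP^k$, then $w^\perp$ is the component of $w$ orthogonal to $T_xY$. The \textit{Picard number} $\rho(Y)$ is the dimension of the space $\textup{N}^1(Y)$ of $\mathbb{R}$-Cartier divisors modulo numerical equivalence. We call $Y$ \textit{rationally connected} if a resolution of $Y$ is so.

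Let $\beta$ be a form of type $(1,0)$ or $(0,1)$ on a Riemann surface, with values in a Hermitian vector bundle. If $\beta=b\,dt$ or $\beta=b\,d\bar t$ in a local coordinate $t$, we put $|\beta|^2=|b|^2\,i\,dt\wedge d\bar t$. This area form does not depend on the coordinate.

We write $P\lesssim Q$ if $P\le cQ$ for a constant $c>0$ which is independent of the number $n$ of iterations and of the point under consideration.

\subsection{Attracting sets}

Let $f$ be given by a homogeneous polynomial map $F:V\to V$ of degree $d\ge1$. We will only use the following consequence of the definition of an attracting set.

\begin{defi}\label{attracts}
An irreducible closed subvariety $Y\subseteq\PP^k$ \textit{attracts} an open neighbourhood $W$ under $f$ if no iterate $F^n$ vanishes at a nonzero vector lying over $W$, if $f(Y)=Y$, and if
$$\varepsilon_n:=\sup_{z\in W}\dist(f^n(z),Y)\longrightarrow0\qquad(n\to\infty).$$
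\end{defi}

\begin{lem}\label{component}
Suppose an attracting set $A$ of $f$ is a finite disjoint union of irreducible closed subvarieties. Then each of them attracts a neighbourhood under some iterate of $f$.
\end{lem}

\begin{proof}
Let $U$ be as in the definition, and let $K\subseteq U$ be the closure of $f(U)$. The compact sets $f^n(K)$ decrease to $A$. Hence $f(A)=A$, and every neighbourhood of $A$ contains $f^n(U)$ for all large $n$. In particular $f$ permutes the components of $A$. After passing to an iterate, it maps each component $Y$ onto itself. Let $W\subseteq U$ be a connected open neighbourhood of $Y$. Then $f^n(W)$ is connected, contains $Y$, and lies in any given neighbourhood of $A$ when $n$ is large. So $\varepsilon_n\to0$.
\end{proof}

In the situation of Definition \ref{attracts}, we always write $g:=f|_Y$ and $p:=\dim Y$. We have
\begin{equation}\label{polarized}
g^*\OO_Y(1)\cong\OO_Y(d).
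\end{equation}
Thus $g:Y\to Y$ is a finite surjective morphism of degree $d^p$.

\subsection{Positivity and rational curves}

We first recall three results on vector bundles. The first is \cite[Theorem 2.4]{Har}, and the third is a case of \cite[Theorem 2]{Mum}.

\begin{thm}[cf.~\cite{Har}]\label{hartshorne}
A vector bundle on a smooth complex projective curve is ample if and only if all its nonzero quotient bundles have positive degree.
\end{thm}

\begin{thm}[cf.~\cite{NS,Don}]\label{ns}
Let $Q$ be a stable vector bundle on a compact Riemann surface with an area form $\eta$. Then $Q$ has a Hermitian metric whose Chern curvature satisfies $i\Theta=\kappa\,\eta\cdot\mathrm{id}_Q$, where $\kappa$ is a constant with the same sign as $\deg Q$.
\end{thm}

\begin{thm}[cf.~\cite{Mum}]\label{mumford}
If $L$ is an ample line bundle on a normal complex projective variety $Y$ of dimension at least two, then $\textup{H}^1(Y,L^{-1})=0$.
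\end{thm}

Let $Z$ be a smooth projective variety. A nonconstant morphism $u:\PP^1\to Z$ is \textit{free} if $u^*T_Z$ is globally generated. In this case $\mathrm{Hom}(\PP^1,Z)$ is smooth at $u$, and the evaluation map is a submersion along $\PP^1\times\{u\}$. A uniruled $Z$ carries a free rational curve. The non-free rational curves of bounded degree are contained in a proper closed subset of $Z$. For these facts, see \cite[Sections II.3 and IV.1]{Kol}.

\begin{thm}[cf.~\cite{MM,GHS,CMSB}]\label{curves}
Let $Z$ be a smooth complex projective variety of dimension $p\ge1$.
\begin{enumerate}
\item[\textup{(1)}] If a general point of $Z$ lies on a curve $C$ with $K_Z\cdot C<0$, then $Z$ is uniruled \textup{(}\cite[Theorem 1]{MM}\textup{)}.
\item[\textup{(2)}] If $Z$ is not rationally connected, then it has a dominant rational map to a non-uniruled smooth projective variety of positive dimension \textup{(}\cite[Corollary 1.4]{GHS}\textup{)}.
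\item[\textup{(3)}] If $Z$ is uniruled and $-K_Z\cdot C\ge p+1$ for every rational curve $C$ through a general point, then $Z\cong\PP^p$ \textup{(}\cite[Corollary 0.4]{CMSB}\textup{)}.
\end{enumerate}
\end{thm}

\subsection{Properties of the normal derivative}

We now show that topological attraction forces the normal derivative of $f^n$ to tend to zero. Cauchy's inequality on a disc transverse to $Y$ does not give this, since $f^n$ can stretch the disc very far along $Y$. We apply the maximum principle on the preimage of a transverse slice instead.

\begin{pro}\label{schwarz}
Suppose $Y$ attracts $W$ under $f$, and let $K\subseteq Y_\reg$ be compact. Then, for all large $n$, all $y\in Y$ with $g^n(y)\in K$, and all $v\in T_y\PP^k$, we have
$$\big|(df^n_y(v))^\perp\big|\lesssim\varepsilon_n|v|.$$
\end{pro}

Here $y$ may be a singular point of $Y$. Fix $0<r<1/2$ such that $(1+ta)y\in W$ whenever $y\in Y$, $|t|<2r$, and $a\in\End(V)$ has operator norm $\|a\|\le1$. The proposition is a consequence of the following lemma.

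\begin{lem}\label{schwarzlem}
Let $h$ be a homogeneous polynomial vanishing on $Y$. For all large $n$, and all $y\in Y$, $|t|<r$ and $\|a\|\le1$, we have
$$\|h\|\big(f^n((1+ta)y)\big)\lesssim\varepsilon_n|t|.$$
\end{lem}

\begin{proof}
Choose linear forms $\lambda_0,\dots,\lambda_p$ without common zero on $Y$. There are $c>0$ and a neighbourhood $N$ of $Y$ over which $\max_j|\lambda_j(z)|\ge c|z|$. So $\pi=[\lambda_0:\dots:\lambda_p]$ is a holomorphic map $N\to\PP^p$. Take $n$ so large that $f^n(W)\subseteq N$. Put $\Delta=\{|t|<2r\}$ and
$$\Psi:\Delta\times Y\to N,\qquad\Psi(t,y)=f^n((1+ta)y).$$

Fix $(t_0,y_0)$ with $0<|t_0|<r$. Let $\Gamma$ be an irreducible component, passing through $(t_0,y_0)$, of a fibre of $\pi\circ\Psi$. Since $\Delta\times Y$ has pure dimension $p+1$, we have $\dim\Gamma\ge1$. Choose $j$ such that $|\lambda_j|$ is the largest of $|\lambda_0|,\dots,|\lambda_p|$ at $\Psi(t_0,y_0)$. Then it is the largest at every point of $\Psi(\Gamma)$. With $m=\deg h$, the function
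$$\varphi:=(h/\lambda_j^m)\circ\Psi$$
is therefore holomorphic on a neighbourhood of $\Gamma$ in $\Delta\times Y$. As $\|h\|\lesssim\dist(\cdot,Y)$, we have
\begin{equation}\label{phi}
\|h\|\circ\Psi\lesssim|\varphi|\le c^{-m}\,\|h\|\circ\Psi\lesssim\varepsilon_n\qquad\text{on }\Gamma.
\end{equation}
Since $f^n(Y)=Y$, the function $\varphi$ vanishes where $t=0$. The ideal of $\{0\}\times Y$ is generated by $t$, so $\varphi/t$ is holomorphic near $\Gamma$.

The projection $t:\Gamma\to\Delta$ is proper. If it were constant, then $\Gamma$ would be a projective subvariety of $\{t_0\}\times Y$ of positive dimension. The homogeneous polynomial $\lambda_j\circ F^n\circ(1+t_0a)$, of degree $d^n\ge1$, would have no zero on it, which is impossible. So the projection is surjective. By the maximum principle on $\Gamma$,
$$\frac{|\varphi(t_0,y_0)|}{|t_0|}\le\max_{\Gamma\cap\{|t|=r\}}\frac{|\varphi|}{r}.$$
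The lemma follows from (\ref{phi}), whose constants do not depend on $n$, $a$ or $(t_0,y_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{schwarz}]
Let $h_1,\dots,h_s$ generate the homogeneous ideal of $Y$, and regard them as sections of Hermitian line bundles. At a point $x\in K$, their differentials have common kernel $T_xY$. By compactness, $|w^\perp|\lesssim\max_j|(dh_j)_x(w)|$ for $x\in K$ and $w\in T_x\PP^k$. Now take $x=g^n(y)$, divide the inequality of Lemma \ref{schwarzlem} by $|t|$, and let $t\to0$. We get
$$\big|(dh_j)_x\big(df^n_y(v_a(y))\big)\big|\lesssim\varepsilon_n\qquad(\|a\|\le1).$$
Every $v\in T_y\PP^k$ equals $v_a(y)$ for some $a$ with $\|a\|\lesssim|v|$, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section3}

The main step is to show that the tangent bundle of $Y$ is ample on curves which move freely. By a \textit{free family of curves} in $Y_\reg$, we mean a proper holomorphic submersion $\mathcal{C}\to S$ onto a ball, with connected fibres $C_s$ of dimension one, together with a holomorphic submersion $\mathcal{C}\to Y_\reg$ whose restrictions $u_s:C_s\to Y_\reg$ are nonconstant.

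\begin{pro}\label{key}
Suppose $Y$ attracts a neighbourhood under $f$, and let $(u_s)_{s\in S}$ be a free family of curves in $Y_\reg$. Then $u_s^*T_Y$ is ample for almost every $s\in S$.
\end{pro}

We need an estimate for the inverse branches of $g^n$. Let $Y_n\subseteq Y_\reg$ be a dense Zariski open subset over which $g^n$ is \'etale. For $x\in Y_n$ and $y\in g^{-n}(x)$, put
$$B_y:=(dg^n_y)^{-1}:T_xY\to T_yY.$$
When $p\ge2$, we define on $Y_n$ the function
$$\sigma_n(x):=\sum_{y\in g^{-n}(x)}\|\wedge^2B_y\|^2.$$
Bounding inverse branches by intersection numbers, as we do next, is a standard device in holomorphic dynamics (cf.~\cite{BD}).

\begin{lem}\label{area}
For almost every $s\in S$, the curve $u_s(C_s)$ meets every $Y_n$ and, if $p\ge2$,
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\ d^{-(p-2)n}\int_{C_s}(\sigma_n\circ u_s)\,u_s^*\omega<\infty.
\end{equation}
\end{lem}

\begin{proof}
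The preimage of $Y\setminus Y_n$ under the submersion $\mathcal{C}\to Y_\reg$ has measure zero. This gives the first assertion.

Suppose $p\ge2$, and let $\mu_1\ge\dots\ge\mu_p$ be the singular values of $dg^n_y$. Then $\|\wedge^2B_y\|=(\mu_{p-1}\mu_p)^{-1}$, and the real Jacobian of $g^n$ is $(\mu_1\cdots\mu_p)^2$. By change of variables and (\ref{polarized}),
\begin{align*}
\int_Y\sigma_n\,\omega^p&=\int_Y(\mu_1\cdots\mu_{p-2})^2\,\omega^p\\
&\lesssim\int_Y(g^n)^*\omega^{p-2}\wedge\omega^2=d^{(p-2)n}\deg Y.
\end{align*}
Let $S'\Subset S$ be a smaller ball. A submersion pushes a smooth measure on a compact set forward to a measure of bounded density. Hence
$$\int_{S'}\Big(\int_{C_s}(\sigma_n\circ u_s)\,u_s^*\omega\Big)\,ds\lesssim\int_Y\sigma_n\,\omega^p\lesssim d^{(p-2)n}.$$
By Fatou's lemma, (\ref{liminf}) holds for almost every $s\in S'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
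Fix $s$ as in Lemma \ref{area}, and write $u:C\to Y_\reg$ for $u_s$. Suppose $u^*T_Y$ is not ample. We reach a contradiction in four steps.

\medskip
\textbf{Step 1.} By Theorem \ref{hartshorne}, there is a surjection of vector bundles
$$\alpha:u^*T_Y\to Q\qquad\text{with }Q\ne0\text{ and }\deg Q\le0.$$
Take $Q$ of the smallest possible rank. Then all its proper nonzero quotient bundles have positive degree, so $Q$ is stable. By Theorem \ref{ns}, it has a Hermitian metric with $i\Theta\le0$.

Extend $\alpha$ by zero on the orthogonal complement of $u^*T_Y$. This gives a smooth complex-linear bundle map $\tilde\alpha:u^*T_{\PP^k}\to Q$. Since $\alpha$ is holomorphic, $\dbar\tilde\alpha$ vanishes on the holomorphic subbundle $u^*T_Y$. So there is a smooth area form $\eta$ on $C$ such that
\begin{equation}\label{dbaralpha}
|(\dbar\tilde\alpha)(w)|^2\le|w^\perp|^2\,\eta\qquad\text{for all }w\in u^*T_{\PP^k}.
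\end{equation}

\medskip
\textbf{Step 2.} Consider the fibre product of $u:C\to Y$ and $g^n:Y\to Y$. Let $C_n$ be the disjoint union of the normalizations of its components which dominate $C$. We obtain morphisms
$$q_n:C_n\to C,\qquad u_n:C_n\to Y,\qquad g^n\circ u_n=u\circ q_n.$$
Since $u(C)$ meets $Y_n$, the total degree of $q_n$ is $d^{pn}$. Put $\delta:=\int_Cu^*\omega>0$. By (\ref{polarized}),
\begin{equation}\label{degree}
\int_{C_n}u_n^*\omega=d^{-n}\int_{C_n}q_n^*u^*\omega=\delta\,d^{(p-1)n}.
\end{equation}

For each $a\in\End(V)$, the vector $df^n(v_a\circ u_n)$ is a holomorphic section of $q_n^*u^*T_{\PP^k}$. Define a smooth section $\Phi_n$ of $q_n^*Q\otimes\End(V)^*$ by
$$\Phi_n(a):=(q_n^*\tilde\alpha)\big(df^n(v_a\circ u_n)\big).$$
Then $\dbar\Phi_n(a)=(q_n^*\dbar\tilde\alpha)(df^n(v_a\circ u_n))$. Apply (\ref{dbaralpha}), and Proposition \ref{schwarz} with $K=u(C)$. For large $n$, we get
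\begin{equation}\label{dbarphi}
\int_{C_n}|\dbar\Phi_n|^2\lesssim\varepsilon_n^2\int_{C_n}q_n^*\eta\lesssim\varepsilon_n^2\,d^{pn}.
\end{equation}

\medskip
\textbf{Step 3.} Give $\End(V)^*=V^*\otimes V$ its standard constant metric, and let $\nabla'$ be the $(1,0)$-part of the Chern connection of $q_n^*Q\otimes\End(V)^*$. Since $i\Theta\le0$, the Bochner--Kodaira identity on the compact curve $C_n$ gives
\begin{equation}\label{bochner}
\int_{C_n}|\nabla'\Phi_n|^2=\int_{C_n}|\dbar\Phi_n|^2+\int_{C_n}\langle q_n^*(i\Theta)\Phi_n,\Phi_n\rangle\le\int_{C_n}|\dbar\Phi_n|^2.
\end{equation}

We bound the left-hand side from below, and this is where the geometry of $\PP^k$ enters. Let $z$ be a local holomorphic lift of $u_n$ to $V\setminus\{0\}$. The vector $v_a([z])$ is a linear function of $az$. Hence $\Phi_n=\xi\otimes z$ for a local smooth section $\xi$ of $q_n^*Q\otimes V^*$, and
$$\nabla'\Phi_n=\nabla'\xi\otimes z+\xi\otimes dz.$$
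Apply to the last factor the orthogonal projection $P$ of $V$ with kernel $\CC z$. This kills the first term. Since $|P\,dz|^2=2\pi|z|^2u_n^*\omega$, we get
\begin{equation}\label{pointwise}
|\nabla'\Phi_n|^2\ge|\xi|^2\,|P\,dz|^2=2\pi\,|\Phi_n|^2\,u_n^*\omega.
\end{equation}

At all but finitely many points of $C_n$, the point $y$ given by $u_n$ lies over $Y_n$. At such a point, let $M_n>0$ be the operator norm of $\alpha\circ dg^n_y$ on $T_yY$. Every unit vector of $T_yY$ is of the form $v_a(y)$ with $\|a\|\lesssim1$, so $M_n\lesssim|\Phi_n|$. Combining this with (\ref{dbarphi}), (\ref{bochner}) and (\ref{pointwise}), we obtain
\begin{equation}\label{upper}
\int_{C_n}M_n^2\,u_n^*\omega\lesssim\varepsilon_n^2\,d^{pn}.
\end{equation}

\medskip
\textbf{Step 4.} We show that (\ref{upper}) is incompatible with $\varepsilon_n\to0$. There are two cases, according to the $Q$-valued holomorphic $1$-form $\beta:=\alpha\circ du$ on $C$.

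\smallskip
\textbf{Case (a).} Suppose $\beta\ne0$. We have $q_n^*\beta=\alpha\circ dg^n\circ du_n$. Hence
$$d^{pn}\int_C|\beta|^2=\int_{C_n}|q_n^*\beta|^2\lesssim\int_{C_n}M_n^2\,u_n^*\omega\lesssim\varepsilon_n^2\,d^{pn},$$
which is impossible for large $n$.

\smallskip
\textbf{Case (b).} Suppose $\beta=0$. Then $p\ge2$, because $u$ is nonconstant and $\alpha$ is nowhere zero. Consider a point of $C_n$ outside a suitable finite set. Let $y$ be its image under $u_n$, and put $x=g^n(y)$ and $B=B_y$. Let $\tau\in T_xY$ be a unit vector spanning the image of $du$ at the corresponding point of $C$. Then
\begin{equation}\label{tau}
u_n^*\omega=|B\tau|^2\,q_n^*u^*\omega.
\end{equation}
Since $\alpha$ is nowhere zero and $C$ is compact, there is a unit vector $w\in T_xY$ with $|\alpha(w)|\ge c_0$, where $c_0>0$ depends only on $\alpha$. As $\alpha(\tau)=0$, for every $\zeta\in\CC$ we have
$$c_0\le|\alpha(w+\zeta\tau)|\le M_n\,|Bw+\zeta B\tau|.$$
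Minimizing over $\zeta$ gives
$$c_0\le M_n\frac{|B\tau\wedge Bw|}{|B\tau|}\le M_n\frac{\|\wedge^2B\|}{|B\tau|}.$$
Now use (\ref{tau}) and sum over the fibres of $q_n$. By (\ref{liminf}), for infinitely many $n$ we have
\begin{equation}\label{lower}
\int_{C_n}M_n^{-2}\,u_n^*\omega\le c_0^{-2}\int_C(\sigma_n\circ u)\,u^*\omega\lesssim d^{(p-2)n}.
\end{equation}
For these $n$, the Cauchy--Schwarz inequality together with (\ref{degree}), (\ref{upper}) and (\ref{lower}) yields
$$\delta^2d^{2(p-1)n}\le\int_{C_n}M_n^2\,u_n^*\omega\cdot\int_{C_n}M_n^{-2}\,u_n^*\omega\lesssim\varepsilon_n^2\,d^{2(p-1)n}.$$
This again contradicts $\varepsilon_n\to0$, and Proposition \ref{key} is proved.
\end{proof}

In the next two subsections, we assume that $Y$ is normal and attracts a neighbourhood $W$ under $f$. We show that $Y$ is rationally connected with $\rho(Y)=1$, and that $Y\cong\PP^p$ if $Y$ is smooth. By Lemma \ref{component}, this proves Theorem \ref{main} (2) and the necessity in Theorem \ref{main} (1).

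\subsection{The Case $\dim Y=1$}\label{dim1}

Here $Y$ is smooth. Apply Proposition \ref{key} to the constant family $Y\times S\to S$, with every $u_s$ the identity. We find that $T_Y$ is ample, so $Y\cong\PP^1$.

\subsection{The Case $\dim Y\ge2$}\label{dim2}

\subsubsection{\textbf{Rational Connectedness of $Y$}}

Suppose $Y$ is not rationally connected. Theorem \ref{curves} (2), applied to a resolution, gives a dominant rational map $\phi:Y\dashrightarrow Z$ to a non-uniruled smooth projective variety of positive dimension. Let $Y'\subseteq Y_\reg$ be the open set on which $\phi$ is a morphism. Since $Y$ is normal, $Y\setminus Y'$ has codimension at least two.

Let $\Lambda\subseteq\PP^k$ be a linear subspace of codimension $p-1$. By Bertini's theorem, for $\Lambda$ in a dense Zariski open subset $G$ of the Grassmannian, $C_\Lambda:=Y\cap\Lambda$ is a smooth connected curve. We may also assume that it lies in $Y'$ and meets the locus where $\phi$ is a submersion. The incidence variety $\{(y,\Lambda):y\in Y_\reg\cap\Lambda\}$ is a fibre bundle over $Y_\reg$. So the curves $C_\Lambda$ form a free family over any ball in $G$.

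By Proposition \ref{key}, $T_Y|_{C_\Lambda}$ is ample for some $\Lambda\in G$. Its image under $d\phi$ then has positive degree, and is a subsheaf of full rank of $\phi^*T_Z|_{C_\Lambda}$. Hence
$$\deg\phi^*K_Z|_{C_\Lambda}<0.$$
This degree does not depend on $\Lambda\in G$, and a general point of $Z$ lies on one of the curves $\phi(C_\Lambda)$. By Theorem \ref{curves} (1), $Z$ is uniruled, a contradiction.

\subsubsection{\textbf{The Picard Number of $Y$}}

Let $L$ be a very ample divisor on $Y$. It suffices to show that $L$ is numerically proportional to $H$.

\begin{claim}\label{form}
There are a smooth closed real $(1,1)$-form $\theta'$ on a neighbourhood $W'$ of $Y$ in $\PP^k$ and a sequence $n_j\to\infty$ such that, for every irreducible curve $\Gamma\subseteq Y$,
$$\int_\Gamma\theta'=\lim_{j\to\infty}d^{-n_j}\big((g^{n_j})^*L\cdot\Gamma\big).$$
\end{claim}

\begin{proof}
Let $\iota:Y\to\PP^m$ be the embedding given by $L$. Locally it extends to holomorphic maps $\iota_l$ on open subsets of $\PP^k$. Embed $\PP^m$ smoothly in a Euclidean space, and let $R$ be a smooth retraction of a tubular neighbourhood onto $\PP^m$. With a partition of unity $(\chi_l)$, put $\tilde\iota=R(\sum_l\chi_l\iota_l)$. This is a smooth extension of $\iota$ to a neighbourhood of $Y$. At a point of $Y$, all the $\iota_l$ agree and $\sum_ld\chi_l=0$. So at such a point $d\tilde\iota=\sum_l\chi_l\,d\iota_l$ is complex-linear.

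Let $\theta$ be the pullback by $\tilde\iota$ of the Fubini--Study form of $\PP^m$. It is a closed real $2$-form near $Y$, and its $(2,0)$-part vanishes at the points of $Y$. For large $n$, the form $\theta_n:=d^{-n}(f^n)^*\theta$ is defined on $W$, and
$$|\theta_n|\lesssim d^{-n}\|df^n\|^2,\qquad|\theta_n^{2,0}|\lesssim\varepsilon_n\,d^{-n}\|df^n\|^2.$$
On $W$, the form $(f^n)^*\omega$ coincides with the positive closed current on $\PP^k$ defined by $\frac{i}{2\pi}\partial\dbar\log|F^n|^2$, which has mass $d^n$. Hence $\int_W\|df^n\|^2\omega^k\lesssim d^n$. So $\theta_n$ is bounded in $L^1(W)$, and $\theta_n^{2,0}\to0$ in $L^1(W)$.

Let $\nu$ be a smooth probability measure on the unitary group $U(k+1)$, supported in a small ball around the identity. On a sufficiently small neighbourhood $W'\Subset W$ of $Y$, put
$$\theta_n':=\int\gamma^*\theta_n\,d\nu(\gamma).$$
This averaging preserves closedness and types. Since the group acts transitively, it is a bounded operator from $L^1(W)$ to $C^l(W')$ for every $l$. Therefore a subsequence $\theta'_{n_j}$ converges locally smoothly to a closed real $(1,1)$-form $\theta'$. Finally, for $\gamma$ in the support of $\nu$, the cycles $\gamma(\Gamma)$ and $\Gamma$ are homologous in $W$. So
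$$\int_\Gamma\theta_n'=\int_\Gamma\theta_n=d^{-n}\big((g^n)^*L\cdot\Gamma\big),$$
and the claim follows.
\end{proof}

Consider the restricted Euler sequence
$$0\to\Omega^1_{\PP^k}|_Y\to\OO_Y(-1)^{\oplus(k+1)}\to\OO_Y\to0.$$
By Theorem \ref{mumford}, it shows that $\dim\textup{H}^1(Y,\Omega^1_{\PP^k}|_Y)\le1$. The forms $\theta'$ and $\omega$ have Dolbeault classes in $\textup{H}^1(W',\Omega^1_{\PP^k})$, and hence define classes in $\textup{H}^1(Y,\Omega^1_{\PP^k}|_Y)$. If $\widetilde\Gamma$ is the normalization of a curve $\Gamma\subseteq Y$, the natural map to $\textup{H}^1(\widetilde\Gamma,\Omega^1_{\widetilde\Gamma})\cong\CC$ sends these classes to $\int_\Gamma\theta'$ and $H\cdot\Gamma>0$. So there is a real number $b$ such that $\int_\Gamma\theta'=b\,(H\cdot\Gamma)$ for every $\Gamma$. By Claim \ref{form} and (\ref{polarized}),
\begin{equation}\label{limit}
d^{-n_j}(g^{n_j})^*(L-bH)\longrightarrow0\qquad\text{in }\textup{N}^1(Y).
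\end{equation}

Equip $\textup{N}^1(Y)$ with the norm $\|D\|=\sup_\Gamma|D\cdot\Gamma|/(H\cdot\Gamma)$. Since $g$ is finite and surjective, the projection formula and (\ref{polarized}) show that $d^{-1}g^*$ is an isometry (compare \cite[Proposition 2.9]{MZ}). So (\ref{limit}) forces $L\equiv bH$. Thus $\rho(Y)=1$, and Theorem \ref{main} (2) is proved.

\subsubsection{\textbf{The Case When $Y$ Is Smooth}}

We have seen that $Y$ is rationally connected, so it carries a free rational curve. Such a curve has positive anticanonical degree. As $\rho(Y)=1$, the divisor $-K_Y$ is ample.

Let $u:\PP^1\to Y$ be any free rational curve. A small ball around $u$ in $\mathrm{Hom}(\PP^1,Y)$ parametrizes a free family. By Proposition \ref{key}, some deformation $u'$ of $u$ satisfies
$$u'^*T_Y\cong\OO(a_1)\oplus\dots\oplus\OO(a_p)\qquad\text{with all }a_j\ge1.$$
The differential of $u'$ is a nonzero map from $\OO(2)$ to this bundle, so some $a_j\ge2$. Hence
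$$\deg u^*(-K_Y)=\deg u'^*(-K_Y)\ge p+1.$$
Thus no rational curve $C$ with $-K_Y\cdot C\le p$ is free. These curves have bounded degree, so none of them passes through a general point of $Y$. By Theorem \ref{curves} (3), $Y\cong\PP^p$.

\subsection{The Construction of Attracting Sets}

The remaining assertions come from the following proposition.

\begin{pro}\label{construct}
For $1\le j\le l$, let $\psi_j:\PP^{p_j}\to\PP^k$ be a morphism given by forms of degree $e_j\ge1$. Suppose the images $Y_j$ are pairwise disjoint. Let $d$ be a sufficiently large common multiple of the $e_j$, and let $\pi_j:Y_j\to\PP^{p_j}$ be morphisms with $\pi_j^*\OO(1)\cong\OO_{Y_j}(d/e_j)$. Then $Y=\bigcup_jY_j$ is an attracting set of an endomorphism $f$ of $\PP^k$ of degree $d$ with $f|_{Y_j}=\psi_j\circ\pi_j$.
\end{pro}

Such morphisms $\pi_j$ always exist, since $\dim Y_j=p_j$ and so $p_j+1$ general forms of degree $d/e_j$ have no common zero on $Y_j$.

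\begin{proof}
Let $\mathcal{I}_j$ and $\mathcal{I}$ be the ideal sheaves of $Y_j$ and $Y$. Take $d$ so large that $\mathcal{I}^2(d)$ is globally generated and
$$\textup{H}^1(\PP^k,\mathcal{I}^2(d))=0,\qquad\textup{H}^1(\PP^k,\mathcal{I}_j(d/e_j))=0\quad\text{for all }j.$$
By the second vanishing, $\pi_j$ is given by forms of degree $d/e_j$ on $\PP^k$. Substitute them into the forms defining $\psi_j$. We get a homogeneous polynomial map $F_j:V\to V$ of degree $d$. It has no zero over $Y_j$, and it defines a holomorphic map $f_j$ from a neighbourhood of $Y_j$ into $Y_j$, extending $\psi_j\circ\pi_j$.

By the first vanishing, there is a homogeneous polynomial map $F$ of degree $d$ with $F\equiv F_j$ modulo $\mathcal{I}_j^2$ for all $j$. Such maps form an affine space under $\textup{H}^0(\PP^k,\mathcal{I}^2(d))\otimes V$, and they have no zero over $Y$. Vanishing over a given point of $\PP^k\setminus Y$ is a condition of codimension $k+1$ on this affine space. So a general $F$ defines an endomorphism $f$ of $\PP^k$.

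Each $\pi_j$ is finite, hence surjective, and so $f(Y_j)=Y_j$. For $z$ near $Y_j$, we have
$$\dist(f(z),Y)\le\dist(f(z),f_j(z))\lesssim\dist(z,Y)^2.$$
Hence $U=\{\dist(\cdot,Y)<\epsilon\}$ satisfies $f(U)\Subset U$ and $\bigcap_nf^n(U)=Y$ for small $\epsilon>0$.
\end{proof}

\textbf{The proof of Theorem \ref{main} (3).} This is the case $l=1$ of Proposition \ref{construct}.

\medskip
\textbf{The proof of Theorem \ref{main} (1).} It remains to realize $Y$ as an attractor when there is an isomorphism $\psi:\PP^p\to Y$. Let $e$ be the degree of the forms defining $\psi$. We use the symmetric power of a Latt\`es map, a construction due to Ueda (cf.~\cite{Ueda}). For an elliptic curve $E$, we have
$$E^p/\big(\{\pm1\}^p\rtimes\mathfrak{S}_p\big)\cong\mathrm{Sym}^p\,\PP^1\cong\PP^p.$$
Multiplication by an integer $m\ge2$ on $E^p$ has a dense orbit. It descends to an endomorphism $\ell_m$ of $\PP^p$ of algebraic degree $m^2$, which also has a dense orbit. Take for $m$ a large multiple of $e$, and apply Proposition \ref{construct} with $d=m^2$ and $\pi_1=\ell_m\circ\psi^{-1}$. Then $f|_Y$ is conjugate to $\ell_m$, so $Y$ is an attractor. This completes the proof of Theorem \ref{main}.

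\medskip
\textbf{The proof of Corollary \ref{cor}.} The components are algebraic by Chow's theorem. The condition is necessary by Lemma \ref{component} and Subsections \ref{dim1} and \ref{dim2}, and it is sufficient by Proposition \ref{construct}. Suppose a smooth hypersurface of $\PP^k$ is isomorphic to $\PP^{k-1}$, embedded by forms of degree $e$. Its degree is $e^{k-1}$, and this is at most $k$ because its anticanonical divisor is ample. For $k\ge2$, it follows that $e=1$ or $e=k=2$.

\medskip
We end with the limits of the result.

\begin{remark}
First, Theorem \ref{main} (1) fails if one only asks for a basin of positive measure: a smooth plane cubic can have such a basin (cf.~\cite{BDM,Taf10}). Second, we do not obtain a classification in the singular case. We do not know whether the converse of Theorem \ref{main} (3) holds, that is, whether every irreducible algebraic attracting set is the image of a projective space. By Liu \cite[Corollary 1.8]{Liu}, for a normal variety this would mean that it is the quotient of a weighted projective space by a finite group acting freely in codimension one. Theorem \ref{main} (2) is consistent with this description.
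\end{remark}

\begin{thebibliography}{99}

\bibitem{BDM} A.~Bonifant, M.~Dabija and J.~Milnor, \textit{Elliptic curves as attractors in $\PP^2$, Part 1: Dynamics}, Experiment. Math. \textbf{16} (2007), 385--420.

\bibitem{BD} J.-Y.~Briend and J.~Duval, \textit{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $P^k(\CC)$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 145--159.

\bibitem{CMSB} K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron, \textit{Characterizations of projective space and applications to complex symplectic manifolds}, in Higher dimensional birational geometry (Kyoto, 1997), Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem{Dinh} T.-C.~Dinh, \textit{Attracting current and equilibrium measure for attractors on $\PP^k$}, J. Geom. Anal. \textbf{17} (2007), 227--244.

\bibitem{Don} S.~K.~Donaldson, \textit{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. \textbf{18} (1983), 269--277.

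\bibitem{Fak} N.~Fakhruddin, \textit{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem{FS} J.~E.~Forn{\ae}ss and N.~Sibony, \textit{Dynamics of $\PP^2$ (examples)}, in Laminations and foliations in dynamics, geometry and topology, Contemp. Math. \textbf{269} (2001), 47--85.

\bibitem{FW} J.~E.~Forn{\ae}ss and B.~Weickert, \textit{Attractors in $\PP^2$}, in Several complex variables, Math. Sci. Res. Inst. Publ. \textbf{37} (1999), 297--307.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, \textit{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{Har} R.~Hartshorne, \textit{Ample vector bundles on curves}, Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem{JW} M.~Jonsson and B.~Weickert, \textit{A nonalgebraic attractor in $\PP^2$}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2999--3002.

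\bibitem{Kol} J.~Koll\'ar, \textit{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem{Laz} R.~Lazarsfeld, \textit{Some applications of the theory of positive vector bundles}, in Complete intersections (Acireale, 1983), Lecture Notes in Math. \textbf{1092} (1984), 29--61.

\bibitem{Liu} Z.~Liu, \textit{Local structure of finite morphisms from smooth varieties}, preprint (2026), arXiv:2612.27890.

\bibitem{MZ} S.~Meng and D.-Q.~Zhang, \textit{Building blocks of polarized endomorphisms of normal projective varieties}, Adv. Math. \textbf{325} (2018), 243--273.

\bibitem{MM} Y.~Miyaoka and S.~Mori, \textit{A numerical criterion for uniruledness}, Ann. of Math. (2) \textbf{124} (1986), 65--69.

\bibitem{Mum} D.~Mumford, \textit{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

\bibitem{NS} M.~S.~Narasimhan and C.~S.~Seshadri, \textit{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{82} (1965), 540--567.

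\bibitem{Taf10} J.~Taflin, \textit{Invariant elliptic curves as attractors in the projective plane}, J. Geom. Anal. \textbf{20} (2010), 219--225.

\bibitem{Taf18} J.~Taflin, \textit{Attracting currents and equilibrium measures for quasi-attractors of $\PP^k$}, Invent. Math. \textbf{213} (2018), 83--137.

\bibitem{Ueda} T.~Ueda, \textit{Critical orbits of holomorphic maps on projective spaces}, J. Geom. Anal. \textbf{8} (1998), 319--334.

\bibitem{VdV} A.~Van de Ven, \textit{A property of algebraic varieties in complex projective spaces}, in Colloque de G\'eom\'etrie Diff\'erentielle Globale (Bruxelles, 1958), Centre Belge Rech. Math., 1959, 151--152.

\end{thebibliography}

\end{document}
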